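\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pf}{\noindent\textit{Proof}. }
\newcommand{\epf}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\centerline{\large\bf A short proof of the TYZ expansion for the Kepler manifold}

\vskip 0.6cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
{\small
Gramchev and Loi proved that Kempf's distortion function of the Kepler manifold
has a Tian--Yau--Zelditch (TYZ) expansion with $n-1$ terms and an exponentially
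small remainder. We deduce their theorem from one observation: the reproducing
kernel on the diagonal is the even part of $2A(y)e^y$, where $A$ is an explicit
polynomial in $1/y$. The verification uses only the exponential series. It gives
all the coefficients and the exact remainder, and it shows that one of the two
error terms of Gramchev and Loi vanishes. The estimates for the derivatives of the
remainder follow from Cauchy's inequalities. We obtain them with the sharp power of
the distance from the vertex, which corrects the original statement.

\vskip 0.3cm
\noindent{\it Keywords}: Kepler manifold; distortion function; TYZ expansion;
Newton interpolation.

\noindent{\it Subj.Class}: 53C55, 32A25, 53D50}

\section{Introduction and statement of the main result}

Consider a K\"ahler manifold $(M,\omega)$ of complex dimension $n$ and a Hermitian
holomorphic line bundle $(L,h)$ over it, with
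$\omega=-\frac i2\partial\bar\partial\log h$ in local holomorphic frames. For $m\ge1$ let
${\cal H}_m$ be the space of holomorphic sections of $L^m$ that are square
integrable for the measure
\begin{equation}\label{mu}
d\mu=\frac{\omega^n}{\pi^n\,n!}.
\end{equation}
An orthonormal basis $\{s_j\}$ of ${\cal H}_m$ determines the function
$$T_m=\sum_j h^m(s_j,s_j).$$
It was introduced by Rawnsley \cite{Ra} and is called the {\em distortion function}
after Kempf \cite{Ke}. For compact $M$, the work of Tian \cite{Ti}, Zelditch \cite{Ze}
and Catlin \cite{Ca} gives the {\em TYZ expansion}
$$T_m\sim\sum_{j\ge0}a_j\,m^{n-j},\qquad m\to\infty,$$
and Lu \cite{Lu} expressed its coefficients through the curvature. The factor $\pi^n$ in
\eqref{mu}, often left implicit, is the one that makes $a_0=1$.

Gramchev and Loi \cite{GL} treated a noncompact example, the Kepler manifold
$X=T^*S^n\setminus0$, $n\ge3$. Write $x$ for the fibre variable. Their main theorem
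\cite[Theorem 3.1]{GL} states that
$$T_m=\sum_{j=0}^{n-2}\frac{c_j}{|x|^j}\,m^{n-j}+R_m(x),\qquad
c_0=1,\quad c_1=\frac{(n-2)(n-1)}2,$$
where $m^{-n}R_m$ is a combination of $e^{-m|x|}$ and $e^{-2m|x|}$ whose coefficients are
computable polynomials in $1/(m|x|)$. It also gives exponentially small analytic
estimates for all derivatives of $R_m$ on $|x|\ge\delta$. Their proof rewrites
Rawnsley's power series for $T_m$ by means of the operator $(y^{-1}d/dy)^{n-2}$ and
expands the result by Fa\`a di Bruno's formula.

A simpler proof of the expansion was found by Bommier-Hato, Engli\v s and Youssfi
\cite[Theorem 2]{BEY}. It covers all the potentials $|x|^p$, $p>0$, and Engli\v s and
Upmeier \cite{EU} extended the result to Jordan--Kepler manifolds. The argument of
\cite{BEY} uses the asymptotics of Mittag-Leffler functions and their termwise
differentiability, then a recursion for auxiliary polynomials and the Leibniz rule.
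A separate computation with the Chu--Vandermonde identity shows that the sum stops at
$j=n-2$. The remainder is obtained as a $O$-term, without its exact form or the
analytic estimates.

This note gives a direct proof of the whole theorem of Gramchev and Loi. Put
$N=n-2$ and $t^{\underline s}=t(t-1)\cdots(t-s+1)$, with $t^{\underline0}=1$. Define
the polynomial $P$, the numbers $c_0,\dots,c_N$ and the function $A$ by
\begin{equation}\label{PA}
P(t)=\prod_{i=1}^{N}(t-N+2i)=\sum_{j=0}^{N}c_j\,t^{\underline{N-j}},
\qquad A(y)=\sum_{j=0}^{N}\frac{c_j}{y^j}.
\end{equation}
Our main result (Theorem \ref{main}) is the identity
\begin{equation}\label{identity}
T_m=m^n\left(A(y)+e^{-2y}A(-y)\right),\qquad y=m|x|,
\end{equation}
together with the estimates it implies. Compared with the earlier proofs:
\begin{itemize}
\item the identity is proved by taking the even part of one series, with no
differentiation, induction or asymptotic analysis, and the expansion stops at
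$j=n-2$ because $P$ has degree $n-2$;
\item the remainder needs no separate computation, since it is the main term with
$y$ replaced by $-y$, times $e^{-2y}$. In particular the term in $e^{-m|x|}$ is absent.
\end{itemize}
Summing $\sum P(k)y^k/k!$ by expanding $P$ in falling factorials is a classical
device, familiar from Dobi\'nski's formula (see \cite{Ro}). Factorial expansions of
polynomials have also been used to sum other Bergman kernels, for instance in \cite{RY}.
The point here is that the zeros of $P$ account for the terms missing from Rawnsley's
series, so that the device applies with no correction.

The estimates as printed in \cite{GL} need one change. Their constant is said to be
independent of $\delta\in\,]0,1]$, and this is false. We prove them with an additional
factor $\delta^{-n}$, which is optimal and can be dropped for large $m$.

In Section \ref{kempf} we recall Rawnsley's series. Section \ref{tyz} contains the
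theorem and its proof. In Section \ref{sharp} we compare our estimates with those of
\cite{GL} and show that the factor $\delta^{-n}$ is needed.

\section{The distortion function of the Kepler manifold}\label{kempf}

Fix $n\ge3$ and write
$$X=\{(e,x)\in\R^{n+1}\times\R^{n+1}:\ |e|=1,\ e\cdot x=0,\ x\ne0\}.$$
Following Souriau \cite{So} and Rawnsley \cite{Ra}, we identify $X$ with the cone
$\{z\in\C^{n+1}\setminus0:\ z\cdot z=0\}$ through $z=|x|e+ix$, and we give it the K\"ahler
form $\omega=\frac i2\partial\bar\partial|x|$. The dot denotes the bilinear product, so
that $z\cdot\bar z=2|x|^2$. The bundle $L$ is trivial and $h=e^{-|x|}$. Thus ${\cal H}_m$ is
the space of holomorphic functions in $L^2(X,e^{-m|x|}d\mu)$.

Like the proofs in \cite{GL} and \cite{BEY}, ours starts from the following formula.
It is due to Rawnsley \cite[p.~412]{Ra} for $m=1$, and was rescaled to general $m$ in
\cite{GL}. We include the standard argument (cf.\ \cite[Theorem 1]{BEY}) only for
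completeness and to fix the normalization.

\begin{proposition}\label{rawnsley}
One has $T_m=2m^nF(m|x|)$, where $F$ is the entire function
\begin{equation}\label{F}
F(y)=e^{-y}\sum_{l=0}^\infty\frac{2^N(l+N)!}{l!}\,\frac{y^{2l}}{(2l+N)!}.
\end{equation}
\end{proposition}

\pf
From $4|x|\,\partial|x|=\bar z\cdot dz$ we get $\Im\partial|x|=\frac12\,e\cdot dx$. Hence
$\omega=\frac12\,d\Im\partial|x|=\frac14\sum de_i\wedge dx_i$ is a quarter of the
canonical form of $T^*S^n$. With $B^n$ the unit ball of $\R^n$, this gives
\begin{equation}\label{volume}
\mu\{|x|<t\}=(4\pi)^{-n}\vol(S^n)\vol(B^n)\,t^n=2^{1-n}\,t^n/n!.
\end{equation}
Let $V_l$ be the space of restrictions to $X$ of homogeneous polynomials in $z$ of degree
$l$. The ideal of $X$ is generated by $z\cdot z$, so
$$\dim V_l=\binom{l+n}{n}-\binom{l+n-2}{n}=\frac{(2l+n-1)\,(l+N)!}{l!\,(n-1)!}.$$
Every holomorphic function on $X$ is a locally uniformly convergent sum $\sum_{l\ge0} f_l$
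with $f_l\in V_l$ (\cite[Lemma 3.1]{MY}, see \cite[Section 2]{BEY}). The rotations
$z\mapsto e^{i\theta}z$ preserve $\mu$ and $|x|$, so the $V_l$ are mutually orthogonal on
every shell $a\le|x|\le b$. Exhausting $X$ by shells, we find that ${\cal H}_m$ is their
orthogonal sum.

The sum of $|s|^2$ over an orthonormal basis of $V_l$ is homogeneous of degree $2l$ and
invariant under $O(n+1)$, which is transitive on $\{|x|=1\}$. It therefore equals
$\kappa_l|x|^{2l}$ for a constant $\kappa_l$. Integrating and using \eqref{volume},
$$\dim V_l=\kappa_l\int_X|x|^{2l}e^{-m|x|}d\mu
=\kappa_l\,\frac{2^{1-n}\,(2l+n-1)!}{(n-1)!\;m^{2l+n}}.$$
Solving for $\kappa_l$ and substituting in $T_m=e^{-m|x|}\sum_l\kappa_l|x|^{2l}$ gives the
formula.
\epf

\section{The exact TYZ expansion}\label{tyz}

Recall that $P$, $c_j$ and $A$ are defined in \eqref{PA}.

\begin{theorem}\label{main}
For all $y\in\C\setminus0$,
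\begin{equation}\label{FA}
F(y)=\tfrac12A(y)+\Phi(y),\qquad\text{where}\quad \Phi(y)=\tfrac12\,e^{-2y}A(-y).
\end{equation}
All three functions are holomorphic on $\C\setminus0$, in particular for $\Re y>0$.
Consequently, for every $m\ge1$,
\begin{equation}\label{expansion}
T_m=\sum_{j=0}^{n-2}a_j(x)\,m^{n-j}+R_m(x),\qquad
a_j(x)=\frac{c_j}{|x|^j},\quad R_m(x)=2m^n\Phi(m|x|).
\end{equation}
The coefficients are
\begin{equation}\label{cj}
c_0=1,\qquad c_1=\frac{(n-2)(n-1)}2,\qquad
c_j=\sum_{k=0}^{N-j}\frac{(-1)^{N-j-k}\,P(k)}{k!\,(N-j-k)!}.
\end{equation}
Moreover, there is a constant $C$, depending only on $n$, such that
\begin{equation}\label{estimate}
|D_x^\alpha R_m(x)|\le C^{|\alpha|+1}\,\frac{\alpha!}{|x|^{\,n+|\alpha|}}\;e^{-m|x|}
\end{equation}
for all $m\ge1$, $x\in\R^{n+1}\setminus0$ and $\alpha\in\Z_+^{n+1}$. A fortiori the same
bound holds for $\Phi(m|x|)=R_m(x)/(2m^n)$.
\end{theorem}

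\pf
{\em The identity.} Since $\sum_{k\ge0}k^{\underline s}\,y^k/k!=y^se^y$, the definitions
\eqref{PA} give
$$A(y)\,e^y=\sum_{k=0}^\infty P(k)\,\frac{y^{k-N}}{k!}.$$
The even part of this series consists of the terms $k=2l+N$, with $l$ an integer
$\ge-N/2$. Now
$$P(2l+N)=2^N(l+1)(l+2)\cdots(l+N)$$
is zero for $-N\le l\le-1$ and equals $2^N(l+N)!/l!$ for $l\ge0$. So the even part is
the series in \eqref{F}, that is,
$$\tfrac12\left(A(y)e^y+A(-y)e^{-y}\right)=e^yF(y).$$
This is \eqref{FA}, and \eqref{expansion} follows from Proposition \ref{rawnsley}.

\medskip
{\em The coefficients.} We have $P(t)=t^N+Nt^{N-1}+\cdots$ and
$t^{\underline N}=t^N-\binom N2t^{N-1}+\cdots$. Hence $c_0=1$ and
$c_1=N+\binom N2=N(N+1)/2$. The last formula in \eqref{cj} is Newton's interpolation
formula $c_{N-s}=\Delta^sP(0)/s!$, where $\Delta P(t)=P(t+1)-P(t)$.

\medskip
{\em The estimate.} As $R_m(x)=m^nR_1(mx)$, it suffices to treat $m=1$. Let $r=|x|$. On the
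ball $\{\zeta\in\C^{n+1}:|\zeta-x|\le r/4\}$ we have
$$\Re(\zeta\cdot\zeta)=|\Re\zeta|^2-|\Im\zeta|^2\ge(3r/4)^2-(r/4)^2=r^2/2.$$
So the principal root $w=\sqrt{\zeta\cdot\zeta}$ is holomorphic there, and
$|w|\ge\Re w\ge r/\sqrt2$. Thus $e^{-2w}A(-w)$ is a holomorphic extension of $R_1$ to the
ball, and
$$|e^{-2w}A(-w)|\le e^{-\sqrt2\,r}\sum_{j=0}^N|c_j|\,(\sqrt2/r)^j\le C_1\,r^{-n}e^{-r}.$$
Here $C_1$ depends only on $n$, because each $r^{n-j}e^{-(\sqrt2-1)r}$ is bounded for $r>0$.
Cauchy's inequalities on the polydisc with centre $x$ and radius $r/(4\sqrt{n+1})$ give
\eqref{estimate} with $C=\max(C_1,4\sqrt{n+1})$.
\epf

\begin{example}\rm
For $n=3,4,5,6$ the function $A(y)$ is, respectively,
$$1+\frac1y,\qquad 1+\frac3y,\qquad 1+\frac6y+\frac3{y^2}-\frac3{y^3},\qquad
1+\frac{10}y+\frac{15}{y^2}-\frac{15}{y^3}.$$
\end{example}

\begin{remark}\rm
The representation asserted in \cite[Theorem 3.1]{GL} is
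$$F(y)=\sum_{j=0}^{n-2}\frac{b_j}{y^j}+\Phi(y)+\Psi(y),\qquad
\Phi=e^{-2y}\sum_{j=0}^{n-2}\frac{p_j}{y^j},\quad
\Psi=e^{-y}\sum_{j=0}^{n-3}\frac{r_j}{y^j}.$$
By \eqref{FA} it holds with $b_j=c_j/2$, $p_j=(-1)^jc_j/2$ and $r_j=0$.

In that paper $F$ is presented in the form
$$e^{-y}\Big(\frac1y\frac d{dy}\Big)^N
\Big[y^N\Big(\frac{e^y+(-1)^Ne^{-y}}2+Q(y)\Big)\Big],$$
where the polynomial $Q=\sum q_ky^k$ cancels the Taylor terms of degree less than $N$ of
the fraction. (The denominator $2$ is present in their derivation and in their proof,
though not in their displayed definition.) This is the function \eqref{F}, because
$(y^{-1}d/dy)^Ny^{N+k}=P(k)y^{k-N}$. The same formula shows that the contribution of $Q$
is $\Psi=e^{-y}\sum q_kP(k)y^{k-N}$. It vanishes because the exponents $k=N-2,N-4,\dots$
occurring in $Q$ are roots of $P$.
\end{remark}

\section{Proof that the factor $\delta^{-n}$ is sharp}\label{sharp}

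Let $0<\delta\le1$, and let $\Theta_m(x)$ stand for $R_m(x)$ or for $\Phi(m|x|)$. By
\eqref{estimate},
\begin{equation}\label{ours}
\sup_{|x|\ge\delta}|D_x^\alpha\Theta_m(x)|\le
\delta^{-n}\,C^{|\alpha|+1}\frac{\alpha!}{\delta^{|\alpha|}}\;e^{-m\delta}.
\end{equation}
Since $\Theta_m$ is radial, this includes the derivatives in orthonormal coordinates on
any fibre $e^\perp\cong\R^n$. The estimates stated in \cite[Theorem 3.1]{GL}, apart from
the now trivial one for $\Psi$, are
\begin{equation}\label{theirs}
\sup_{|x|\ge\delta}|D_x^\alpha\Theta_m(x)|\le
C_0^{|\alpha|+1}\frac{\alpha!}{\delta^{|\alpha|}}\;e^{-m\delta/2}.
\end{equation}
Inequality \eqref{ours} gives \eqref{theirs} for all $m\ge1$ with $C_0=C\delta^{-n}$. It
also gives \eqref{theirs} with $C_0=C$, independent of $\delta$, as soon as
$m\ge2n\,\delta^{-1}\log(1/\delta)$. In \cite{GL} a single $C_0$ is claimed for all $m$ and
$\delta$ at once. The next proposition shows that no such constant exists.

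\begin{proposition}
Fix $n\ge3$ and take $\alpha=0$. For neither choice of $\Theta_m$ does \eqref{theirs} hold
with one constant $C_0$ for all $m\ge1$ and $\delta\in\,]0,1]$. For $\Theta_m=R_m$ it
remains false if its right-hand side is multiplied by any function of $\delta$ that is
$o(\delta^{-n})$ as $\delta\to0$.
\end{proposition}

\pf
For $\alpha=0$ the right-hand side of \eqref{theirs} is at most $C_0$. Since $c_1\ne0$, the
function $A$ has a pole at $0$. Hence $R_1(x)=2\Phi(|x|)$ is unbounded as $x\to0$, which
proves the first assertion. For the second, choose $y_0\in\,]0,1]$ with $\Phi(y_0)\ne0$, take
$|x|=\delta=y_0/m$, and let $m\to\infty$. Then $|R_m(x)|=2y_0^n\,|\Phi(y_0)|\,\delta^{-n}$.
\epf

\begin{remark}\rm
The exact rate of decay in $m$ can also be read from \eqref{identity}. As $A(-y)\to1$
for $y\to\infty$, we have $R_m(x)=m^ne^{-2m|x|}(1+o(1))$ for $m\to\infty$, uniformly on
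$|x|\ge\delta$.
\end{remark}

{\small
\begin{thebibliography}{99}

\bibitem{BEY} H. Bommier-Hato, M. Engli\v s and E.-H. Youssfi,
{\em Bergman kernels, TYZ expansions and Hankel operators on the Kepler manifold},
J. Funct. Anal. 271 (2016), 264--288; arXiv:1601.03721.

\bibitem{Ca} D. Catlin, {\em The Bergman kernel and a theorem of Tian}, in: Analysis and
geometry in several complex variables (Katata, 1997), Birkh\"auser, 1999, 1--23.

\bibitem{EU} M. Engli\v s and H. Upmeier, {\em Reproducing kernel functions and asymptotic
expansions on Jordan--Kepler manifolds}, Adv. Math. 347 (2019), 780--826; arXiv:1708.03388.

\bibitem{GL} T. Gramchev and A. Loi, {\em TYZ expansion for the Kepler manifold},
arXiv:0705.2118; Comm. Math. Phys. 289 (2009), 825--840. All statements and numbers
quoted here refer to the arXiv version of May 2007.

\bibitem{Ke} G. R. Kempf, {\em Metrics on invertible sheaves on abelian varieties}, in:
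Topics in algebraic geometry (Guanajuato, 1989), Soc. Mat. Mexicana, 1992.

\bibitem{Lu} Z. Lu, {\em On the lower order terms of the asymptotic expansion of
Tian--Yau--Zelditch}, Amer. J. Math. 122 (2000), 235--273.

\bibitem{MY} G. Mengotti and E.-H. Youssfi, {\em The weighted Bergman projection and related
theory on the minimal ball}, Bull. Sci. Math. 123 (1999), 501--525.

\bibitem{Ra} J. H. Rawnsley, {\em Coherent states and K\"ahler manifolds},
Quart. J. Math. Oxford (2) 28 (1977), 403--415.

\bibitem{RY} G. Roos and W. Yin, {\em New classes of domains with explicit Bergman kernel},
arXiv:math/0301322.

\bibitem{Ro} G.-C. Rota, {\em The number of partitions of a set},
Amer. Math. Monthly 71 (1964), 498--504.

\bibitem{So} J.-M. Souriau, {\em Sur la vari\'et\'e de K\'epler},
Symposia Math. 14 (1974), 343--360.

\bibitem{Ti} G. Tian, {\em On a set of polarized K\"ahler metrics on algebraic manifolds},
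J. Differential Geom. 32 (1990), 99--130.

\bibitem{Ze} S. Zelditch, {\em Szeg\H o kernels and a theorem of Tian},
Internat. Math. Res. Notices 1998, no.~6, 317--331.

\end{thebibliography}}

\end{document}
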